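\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hh}{\mathbf h}

\begin{document}

\title[Transport in thin cylinders beyond shock formation]
{Dimension reduction for nonlinear convection-dominated transport in thin cylinders beyond shock formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a quasilinear convection-diffusion problem with a nonlinear wall condition in a cylinder of thickness $\eps$. Mel'nyk and Rohde justified a one-dimensional model for diffusivity $\eps$, as long as the limit conservation law has a classical solution. We remove this restriction. For diffusivity $\eps^\beta$ with $0<\beta<2$, for shear flows, and on any finite time interval, we prove convergence to the entropy solution with the optimal $L^1$ rate. The reduction fails in general for $\beta\ge2$. For $\beta=1$ and no shear, we construct from one-dimensional problems approximations that satisfy uniform pointwise and energy estimates of any prescribed order, also in the presence of shocks. No sign, support or matching conditions are imposed on the data.
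\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Transport through pipes, vessels and fractures is usually computed with one-dimensional models. The classical example is Taylor's description of a solute in Poiseuille flow \cite{Taylor,Aris}. If the velocity depends on the concentration and convection dominates, then the reduced model is a nonlinear conservation law, whose solutions generally develop shocks. A justification of the model should therefore cover discontinuous limits.

We consider the equation
\begin{equation}\label{i1}
\partial_tu_\eps-\eps^\beta\Delta u_\eps+\nabla\cdot\big(u_\eps\overrightarrow{V_\eps}(u_\eps)\big)=0
\end{equation}
in a cylinder of length $\ell$ and thickness $\mathcal O(\eps)$. The total flux through the wall equals $\eps\varphi$, where $\varphi$ depends on $u_\eps$.

The closest earlier work is that of Mel'nyk and Rohde \cite{MR}. They take $\beta=1$ and a longitudinal velocity that is constant over each cross-section. Their main result \cite[Theorem 5.1]{MR} gives an approximation with uniform error $\mathcal O(\eps^2)$ and normalized energy error $\mathcal O(\eps)$. It holds on a time interval $[0,T_1]$ on which the limit problem has a classical solution, under several sign, support and matching conditions. The case $\beta>1$ of \eqref{i1} is stated as unresolved in \cite[Section 6]{MR}.

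We prove the following on an arbitrary interval $[0,T]$.
\begin{itemize}
\item For $0<\beta<2$, the solution converges to the entropy solution of the averaged balance law. The normalized $L^1$ error is $\mathcal O(\eps^{\beta/2}+\eps^{1-\beta/2})$ for shear flows and $\mathcal O(\eps^{\beta/2}+\eps^{2-\beta})$ without shear. The resulting exponents and the range of $\beta$ are optimal (Theorems \ref{T1} and \ref{T3}).
\item In the setting of \cite{MR}, there are approximations $\mathfrak A_n$ with uniform error $\mathcal O(\eps^n)$ and energy error $\mathcal O(\eps^{n-1/2})$ for every $n\ge1$ (Theorem \ref{T2}). The case $n=2$ gives both estimates of \cite{MR} on all of $[0,T]$.
\item In the same setting, a single scalar equation in one space variable reproduces $u_\eps$ with uniform error $\mathcal O(\eps)$ (Corollary \ref{C1}).
\end{itemize}

Linear and semilinear problems in thin networks were treated in \cite{MR1,MR2}. The recent papers \cite{MPR,MR3} couple thin fractures to bulk domains. We know of no result for \eqref{i1} that passes the time of shock formation. A related limit, with a periodically oscillating flux in the whole space, was studied by Dalibard \cite{Dal}.

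Our $L^1$ argument uses the doubling of variables of Kruzhkov and Kuznetsov \cite{Kru,Kuz}, with the treatment of two different viscosities due to Cockburn and Gripenberg \cite{CG}. Dirichlet conditions are a known obstacle to such estimates: in general bounded domains, Droniou, Imbert and Vovelle \cite{DIV} obtained the rate $1/3$ for the vanishing viscosity limit. We handle the ends of the cylinder by penalization and a cancellation that uses the symmetry of the mollifier. This cancellation is related to Carrillo's splitting of the entropies at the boundary \cite{Car}. The cell problem, and the idea of absorbing the wall terms by a weight, come from \cite{MR}. The construction of $\mathfrak A_n$ is in the spirit of invariant manifold descriptions of dispersion \cite{MerRob}.

Section \ref{S2} states the problem. Section \ref{S3} contains the estimates that are uniform in the small parameters. The reduced models are introduced in Section \ref{S4} and justified in Section \ref{S5}. Section \ref{S6} treats the whole range of $\beta$.

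\section{Problem statement}\label{S2}

Let $\varpi\subset\R^2$ be a bounded smooth domain, $\I=(0,\ell)$ and $\Omega_\eps=\I\times\eps\varpi$. We use the variables $x=x_1$ and $y=(x_2,x_3)/\eps$. The convective field and the diffusion matrix are
\[
\overrightarrow{V_\eps}=\big(v_1(u,x,y,t),\ \eps V(x,y,t)\big),\qquad
\mathbb D=\operatorname{diag}\big(\mu,\ \eps^2/\kappa,\ \eps^2/\kappa\big).
\]
Here $\mu$ is the longitudinal diffusivity and $\kappa$ is the time of mixing over a cross-section. We treat them as independent parameters in $(0,1]$. Equation \eqref{i1} corresponds to $\mu=\eps^\beta$, $\kappa=\eps^{2-\beta}$, and the problem of \cite{MR} to $\mu=\kappa=\eps$.

Put $f(s,x,y,t)=s\,v_1(s,x,y,t)$ and $\Omega=\I\times\varpi$. The conservation law with flux $-\mathbb D\nabla u+u\overrightarrow{V_\eps}$ and wall flux $\eps\varphi$ becomes
\begin{equation}\label{P}
\left\{\begin{aligned}
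&\partial_tu+\partial_x\big(f(u,x,y,t)\big)+\dv_y(uV)=\mu\,\partial_x^2u+\kappa^{-1}\Delta_yu&&\text{in }\Omega,\\
&-\kappa^{-1}\partial_\nu u+u\,V\cdot\nu=\varphi(u,x,y,t)&&\text{on }\I\times\partial\varpi,\\
&u|_{x=0}=q_0(t),\quad u|_{x=\ell}=q_\ell(t),\quad u|_{t=0}=u^0(x).
\end{aligned}\right.
\end{equation}
We fix an arbitrary $T>0$ and assume the following.
\begin{description}
\item[A1] $f$ and $\varphi$ are $C^\infty$ on $\R\times\overline\Omega\times[0,T]$, and $V$ is $C^\infty$ on $\overline\Omega\times[0,T]$.
\item[A2] $s\,f_x(s,x,y,t)\ge-C_0(1+s^2)$ and $s\,\varphi(s,x,y,t)\ge-C_0(1+s^2)$.
\item[A3] $q_0,q_\ell\in C^\infty([0,T])$ and $u^0\in BV(\I)$.
\end{description}
Subscripts on coefficients denote partial derivatives, and we often omit the arguments $x,y,t$. We say that there is \emph{no shear} if $f$ does not depend on $y$.

\begin{remark}
Condition {\bf A2} serves only to exclude blow-up. Its second part follows from the linear growth of $\varphi$ assumed in \cite{MR}. Its first part holds if $\partial_xv_1$ is bounded below. That bound is not listed in \cite{MR}, but it is used there in step 4 of the proof of Lemma 3.1.
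\end{remark}

For a function $e$ of $y$ we write
\[
\av e=\frac1{|\varpi|}\int_\varpi e\,dy,\qquad \widehat e=\frac1{|\varpi|}\int_{\partial\varpi}e\,d\sigma,\qquad Pe=e-\av e .
\]
The norm of $L^p(\Omega)$ is denoted by $\|\cdot\|_p$. Up to a fixed factor, it is the norm of $L^p(\Omega_\eps)$ divided by $|\Omega_\eps|^{1/p}$. Constants $C,c>0$ may depend on $T$ and the data, but not on $\mu,\kappa,\eps$.

\section{Existence of the solution and uniform estimates}\label{S3}

Let $g=(1-x/\ell)q_0+(x/\ell)q_\ell$, and let $\mathcal H$ be the space of $H^1(\Omega)$ functions that vanish at $x=0,\ell$. Weak solutions are understood in the class $u-g\in L^2(0,T;\mathcal H)\cap H^1(0,T;\mathcal H^*)$.

Fix $\zeta\in C^\infty(\overline\varpi)$ with $\zeta=0$ and $\partial_\nu\zeta=1$ on $\partial\varpi$. For a constant $K$, the weight $Z(y)=e^{\kappa K\zeta(y)}$ satisfies
\begin{equation}\label{Z}
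Z=1,\ \ \partial_\nu Z=\kappa K\ \text{ on }\partial\varpi,\qquad c\le Z\le C,\qquad |Z-1|+|\nabla Z|+|\Delta Z|\le C\kappa .
\end{equation}

\begin{lemma}\label{L1}
Problem \eqref{P} has a unique bounded weak solution, and $|u|\le M$ with $M$ independent of $\mu$ and $\kappa$.
\end{lemma}

\begin{proof}
For $R\ge1$, let $\pi_R$ be smooth, odd, nondecreasing and eventually constant, with $\pi_R(s)=s$ for $|s|\le R$ and $|\pi_R(s)|\le|s|$. Replace $s$ by $\pi_R(s)$ in $f$ and $\varphi$. The nonlinearities are then globally Lipschitz, so existence, uniqueness and the comparison principle for weak solutions are standard.

By {\bf A2}, the truncated $f_x$ and $\varphi$ are at least $-2C_0s$ for $s\ge1$. Take $K=2C_0+\sup|V|$ and $b=Be^{\Lambda t}Z$, where $B$ is so large that $b\ge1$ and $b$ dominates $|u^0|,|q_0|,|q_\ell|$. By \eqref{Z},
\[
\partial_tb+f_x(b)+\dv_y(bV)-\kappa^{-1}\Delta_yb\ge(\Lambda-C)b,\qquad
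\kappa^{-1}\partial_\nu b-bV\cdot\nu+\varphi(b)\ge0 .
\]
So $b$ is a supersolution for large $\Lambda$, and likewise $-b$ is a subsolution. The resulting bound $M$ is independent of $R,\mu,\kappa$. Taking $R>M$ removes the truncation.
\end{proof}

The function $z=u-g$ solves
\begin{equation}\label{Pz}
\left\{\begin{aligned}
&\partial_tz+a(z)\,\partial_xz+V\cdot\nabla_yz+G(z)=\mu\,\partial_x^2z+\kappa^{-1}\Delta_yz,\\
&\kappa^{-1}\partial_\nu z+\Phi(z)=0\ \text{ on }\I\times\partial\varpi,\qquad z|_{x=0,\ell}=0,\qquad z|_{t=0}=z^0(x),
\end{aligned}\right.
\end{equation}
where $z^0=u^0-g|_{t=0}$, $a(s)=f_s(s+g)$, and
\[
G(s)=g_t+a(s)g_x+f_x(s+g)+(s+g)\dv_yV,\qquad \Phi(s)=\varphi(s+g)-(s+g)V\cdot\nu .
\]
We multiply $a,G,\Phi$ by a cut-off in $s$ that equals $1$ for $|s|\le M+\sup|g|$. We also extend $a,G,\Phi,V$ smoothly to $x\in\R$ with compact support. The rest of this section applies to \eqref{Pz} with \emph{any} smooth compactly supported coefficients. From now on we take
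\[
K=\sup|V|+\sup|\Phi_s|,\qquad \eta(s)=\sqrt{s^2+\alpha^2}-\alpha\quad(\alpha>0).
\]

\begin{lemma}\label{L2}
Let $z$ solve \eqref{Pz}. Let $Y\in C([0,T];L^2(\Omega))$ be smooth for $t>0$, vanish at $x=0,\ell$, and leave residuals $r$ in the equation and $r_\Gamma$ in the wall condition. Then
\[
\sup_t\|z-Y\|_1\le C\|z^0-Y(0)\|_1+C\int_0^T\big(\|r\|_1+\|r_\Gamma\|_{L^1(\I\times\partial\varpi)}\big)\,dt .
\]
\end{lemma}

\begin{proof}
Put $e=z-Y$ and test the difference of the equations with $\eta'(e)Z$. We estimate $\frac d{dt}\int\eta(e)Z$. The longitudinal diffusion contributes a nonpositive term. By the convexity of $\eta$ and \eqref{Z},
\begin{multline}\label{trans}
-\int_\varpi\Big(\kappa^{-1}\nabla_ye\cdot\nabla_y(\eta'(e)Z)+\eta'(e)Z\,V\cdot\nabla_ye\Big)\\
\le\int_\varpi\eta(e)\big(\kappa^{-1}\Delta Z+\dv_y(VZ)\big)-(K-\sup|V|)\int_{\partial\varpi}\eta(e).
\end{multline}
Since $|e|\le\eta(e)+\alpha$, the last term absorbs the contribution of $\Phi(z)-\Phi(Y)$ up to $\mathcal O(\alpha)$. Now let $\alpha\to0$, and set
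\begin{equation}\label{Q}
Q(s,k,x,y,t)=\int_{\min(s,k)}^{\max(s,k)}a(\theta,x,y,t)\,d\theta .
\end{equation}
The convective term is
\[
\sgn(e)\big(a(z)\partial_xz-a(Y)\partial_xY\big)=\partial_x\big(Q(z,Y)\big)-Q_x(z,Y).
\]
Here $Q(z,Y)=0$ at $x=0,\ell$, and $|Q_x|\le C|e|$. Gronwall's lemma gives the claim.
\end{proof}

The next lemma is the main tool. Solutions are extended by zero to $x\in\R$, and norms are taken over $\R\times\varpi$.

\begin{lemma}\label{L3}
Every solution of \eqref{Pz} satisfies
\begin{equation}\label{en}
\sup_t\|z\|_2^2+\int_0^T\big(\mu\|\partial_xz\|_2^2+\kappa^{-1}\|\nabla_yz\|_2^2\big)\,dt\le C .
\end{equation}
Let $\tilde z$ solve \eqref{Pz} with $(a,\mu)$ replaced by $(\tilde a,\tilde\mu)$, where $\av a=\av{\tilde a}$. If $\delta>0$, $\delta\ge|\sqrt\mu-\sqrt{\tilde\mu}|$ and $|h|\le\delta$, then
\begin{equation}\label{main}
\sup_t\|z-\tilde z(\cdot+h)\|_1\le C\big(\delta+\delta^{-1}\mathcal E\big).
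\end{equation}
Here $\mathcal E=0$ if $a=\tilde a$, and $\mathcal E=\kappa+\int_0^T(\|Pz\|_1+\|P\tilde z\|_1)\,dt$ otherwise.
\end{lemma}

\begin{proof}
{\bf 1.} We first penalize the Dirichlet condition. Let $p=\lambda\mathbf 1_{\R\setminus\I}$, and let $z^\lambda$ solve \eqref{Pz} on $\R\times\varpi$ with $p(x)z^\lambda$ added on the left and with $z^0$ extended by zero. Test with $z^\lambda$. The convective term equals $-\int\int_0^{z^\lambda}\theta a_x(\theta)\,d\theta$. This term and those containing $G$ and $\Phi$ are bounded, because the coefficients have compact support. Young's inequality handles the term with $V$. Thus \eqref{en} holds for $z^\lambda$, uniformly in $\lambda$. Testing with $\eta'(z^\lambda)$ and letting $\alpha\to0$ gives in the same way
\[
\sup_t\|z^\lambda\|_1+\lambda\int_0^T\!\!\int_{(\R\setminus\I)\times\varpi}|z^\lambda|\le C .
\]
As $\lambda\to\infty$, the Aubin--Lions lemma gives strong compactness in $L^2(\Omega\times(0,T))$. The lateral traces converge by interpolation. Any limit lies in $L^2(0,T;H^1(\R\times\varpi))$ and vanishes for $x\notin\I$, so it is the solution $z$. Hence $z^\lambda\to z$ in $L^1(\R\times\varpi\times(0,T))$, and \eqref{en} follows.

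Since $z$ and $\tilde z$ are continuous in $t$ with values in $L^2$, it suffices to prove \eqref{main} for the penalized solutions, uniformly in $\lambda$. We drop the index $\lambda$. We may assume $\delta<\ell$, since otherwise \eqref{main} follows from the $L^1$ bound.

\smallskip
{\bf 2.} Let $m\in C_c^\infty(-1,1)$ be even and nonnegative, with $m=1$ on $[-\frac12,\frac12]$, and let $m_\delta=\delta^{-1}m(\cdot/\delta)$. Write $z=z(x,y,t)$, $\tilde z=\tilde z(\tilde x,y,t)$, $e=z-\tilde z$, and set
\[
J(t)=\iiint|e|\,m_\delta(x-\tilde x)Z(y)\,dx\,d\tilde x\,dy,\qquad \omega(h)=\|z-\tilde z(\cdot+h)\|_1 .
\]
The triangle inequality gives $\omega(h)\le\omega(h_1)+\omega(h_2)+\omega(h-h_1+h_2)$. Average this over $|h_1-h/3|\le\delta/12$ and $|h_2+h/3|\le\delta/12$. For $|h|\le\delta$, all three arguments lie in $[-\delta/2,\delta/2]$. Therefore
\begin{equation}\label{om}
\omega(h)\le CJ\qquad(|h|\le\delta).
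\end{equation}
Also $J(0)\le C\delta$, because $z^0\in BV(\R)$.

\smallskip
{\bf 3.} For fixed $\tilde x-x$, test the difference of the equations with $\eta'(e)Z$, and then integrate against $m_\delta$. We bound the contributions to the time derivative of $\iiint\eta(e)m_\delta Z$.

For the longitudinal diffusion we use the identity
\[
(\xi-\tilde\xi)(\mu\xi-\tilde\mu\tilde\xi)=(\sqrt\mu\,\xi-\sqrt{\tilde\mu}\,\tilde\xi)^2-(\sqrt\mu-\sqrt{\tilde\mu})^2\xi\tilde\xi
\]
with $\xi=\partial_xz$ and $\tilde\xi=\partial_{\tilde x}\tilde z$. Its contribution is at most
\[
(\sqrt\mu-\sqrt{\tilde\mu})^2\iiint\eta''(e)\,\xi\tilde\xi\,m_\delta Z=(\sqrt\mu-\sqrt{\tilde\mu})^2\iiint\eta(e)\,m_\delta''Z\le CJ,
\]
by two integrations by parts and \eqref{om}.

In $V,G,\Phi$ we replace $\tilde x$ by $x$, at a cost of $C\delta(1+\|\nabla_y\tilde z\|_2)$. As in \eqref{trans}, these terms and the transversal diffusion then contribute at most $CJ+C\alpha$.

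Now let $\alpha\to0$, and define $\tilde Q$ by \eqref{Q} with $\tilde a$. Integrating by parts in $x$ and $\tilde x$, the convective terms contribute at most
\[
CJ+\iiint\big(Q(z,\tilde z,x)-\tilde Q(z,\tilde z,\tilde x)\big)\,m_\delta'(x-\tilde x)\,Z .
\]
Replacing $\tilde x$ by $x$ in the third argument of $\tilde Q$ changes the bracket by at most $C\delta|e|$. By \eqref{om}, this changes the integral by at most $CJ$. Nothing remains if $a=\tilde a$.

In general, $Q-\tilde Q$ is bounded, Lipschitz in $(s,k)$, compactly supported in $x$, and of zero mean in $y$. The remaining integral therefore vanishes when $(z,\tilde z,Z)$ is replaced by $(\av z,\av{\tilde z},1)$. So it is at most $C\delta^{-1}(\|Pz\|_1+\|P\tilde z\|_1+\kappa)$.

\smallskip
{\bf 4.} It remains to show that the penalty term has the right sign. Put $\tilde p=p(\tilde x)$ and
\[
\vartheta(x,\tilde x)=\sgn\big(|x-\ell/2|-|\tilde x-\ell/2|\big).
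\]
If $\vartheta=1$, then $p\ge\tilde p$, and
\[
\sgn(e)(pz-\tilde p\tilde z)=\tilde p|e|+(p-\tilde p)\sgn(e)z\ge\tilde p|\tilde z|-p|z| .
\]
The case $\vartheta=-1$ is symmetric. Hence, almost everywhere,
\[
\sgn(e)(pz-\tilde p\tilde z)\ge\vartheta\,\big(\tilde p|\tilde z|-p|z|\big).
\]
Suppose $x\notin\I$ and $|x-\tilde x|\le\delta<\ell$. Then $\vartheta=\sgn(\tilde x-x)$ if $x\le0$, and $\vartheta=\sgn(x-\tilde x)$ if $x\ge\ell$. As $m_\delta$ is even, $p(x)\int\vartheta\,m_\delta\,d\tilde x=0$ for all $x$. Likewise $\tilde p\int\vartheta\,m_\delta\,dx=0$. Thus
\[
\iiint\sgn(e)(pz-\tilde p\tilde z)\,m_\delta Z\ge0 .
\]

Collecting the terms and using \eqref{en}, we get $J(t)\le C\delta+C\delta^{-1}\mathcal E+C\int_0^tJ$. Gronwall's lemma and \eqref{om} give \eqref{main}.
\end{proof}

Let $\mathsf T_\tau$ be the Neumann heat semigroup of $\varpi$. Its kernel is symmetric, and it satisfies the standard bounds (see, e.g., \cite[Lemma 1.3]{Win})
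\begin{equation}\label{heat}
\big\|\mathsf T_\tau(y,\cdot)-|\varpi|^{-1}\big\|_{L^1(\varpi)}\le Ce^{-c\tau},\qquad
\|\nabla\mathsf T_\tau(y,\cdot)\|_{L^1(\varpi)}\le C\gamma(\tau)
\end{equation}
for all $y\in\overline\varpi$, where $\gamma(\tau)=(1+\tau^{-1/2})e^{-c\tau}$.

\begin{lemma}\label{L4}
Every solution of \eqref{Pz} satisfies $\|\partial_xz(t)\|_1\le C$ for a.e.\ $t$, and $\int_0^T\|Pz\|_1\,dt\le C\kappa$.
\end{lemma}

\begin{proof}
The first bound is \eqref{main} with $\tilde z=z$ and $\delta=|h|$. For the second, regard \eqref{Pz} as the equation $\partial_tz-\mu\partial_x^2z-\kappa^{-1}\Delta_yz=\mathfrak m(t)$ with homogeneous boundary conditions. The measure $\mathfrak m(t)$ has density $-a\,\partial_xz-V\cdot\nabla_yz-G$ in $\Omega$ and density $-\Phi$ on the wall. By the first bound and \eqref{en}, its total variation satisfies $\int_0^T\|\mathfrak m\|\,dt\le C$.

The Dirichlet heat semigroup of $\I$ is an $L^1$ contraction, and $Pz^0=0$. Duhamel's formula and \eqref{heat} give
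\[
\|Pz(t)\|_1\le C\int_0^te^{-c(t-t')/\kappa}\|\mathfrak m(t')\|\,dt'.
\]
Integration in $t$ finishes the proof.
\end{proof}

\section{Formal asymptotic analysis}\label{S4}

\subsection{Limit problem}
For small $\kappa$ we expect $u$ to be almost independent of $y$. Put $\bar f=\av f$. Averaging \eqref{P} over $\varpi$ suggests the problem
\begin{equation}\label{wmu}
\partial_tw_\mu+\partial_x\big(\bar f(w_\mu)\big)+\widehat\varphi(w_\mu)=\mu\,\partial_x^2w_\mu\quad\text{in }\I\times(0,T),
\end{equation}
with the data $q_0,q_\ell,u^0$. Its solution is smooth on $\overline\I\times(0,T]$. The barriers of Lemma \ref{L1} apply with $Z=1$, so we may assume that $M$ was chosen with $|w_\mu|\le M$. Then $z_\mu=w_\mu-g$ solves \eqref{Pz} with $(a,G,\Phi,V)$ replaced by $(\av a,H,0,0)$, where $H=\av G+\widehat\Phi$. In particular, Lemmas \ref{L3} and \ref{L4} apply to $z_\mu$.

The \emph{limit problem} is
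\begin{equation}\label{lim}
\partial_tw+\partial_x\big(\bar f(w)\big)+\widehat\varphi(w)=0,
\end{equation}
with the same data, understood in the sense of Bardos, le Roux and N\'ed\'elec. A bounded function $w$ is an \emph{entropy solution} if
\begin{multline*}
\int_0^T\!\!\int_\I(w-k)^\pm\psi_t+\sgn^\pm(w-k)\Big(\big(\bar f(w)-\bar f(k)\big)\psi_x-\big(\bar f_x(k)+\widehat\varphi(w)\big)\psi\Big)\,dx\,dt\\
+\int_\I(u^0-k)^\pm\psi(x,0)\,dx+L\sum_{j\in\{0,\ell\}}\int_0^T(q_j-k)^\pm\psi(j,t)\,dt\ge0
\end{multline*}
for all $k\in\R$ and $0\le\psi\in C_c^\infty(\overline\I\times[0,T))$. Here $\sgn^\pm$ is the derivative of $s^\pm$, and $L$ is a Lipschitz constant of the truncated flux.

We use the classical theorem that this solution is unique and that $w_\mu\to w$ in $L^1(\I\times(0,T))$ as $\mu\to0$; see \cite{BLN,Mar}. The convergence passes from smooth compatible initial data to $u^0\in BV$ by $L^1$ stability. We need this theorem only to identify the limit.

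\subsection{The first corrector}
Let $N^\circ(s,x,y,t)$ solve
\[
\Delta_yN^\circ=G-H\ \text{ in }\varpi,\qquad \partial_\nu N^\circ=-\Phi\ \text{ on }\partial\varpi,\qquad\av{N^\circ}=0 .
\]
The definition of $H$ is the solvability condition. The function $N^\circ$ is smooth, with bounded derivatives. Without shear, $N^\circ(z_\mu)=N(w_\mu)$, where $N$ solves the cell problem of \cite{MR}:
\begin{equation}\label{cell}
\Delta_yN=s\dv_yV-\widehat\varphi(s),\qquad\partial_\nu N=s\,V\cdot\nu-\varphi(s),\qquad\av N=0 .
\end{equation}

For functions on $\I$ with values in $\mathbb Y=C(\overline\varpi)$, we use the norms
\[
|e|_1=\int_\I\|e(x)\|_{\mathbb Y}\,dx,\qquad[e]=\sup_x\|e(x)\|_{\mathbb Y}+|\partial_xe|_1 .
\]
If $e$ depends on $t$ and no time is indicated, these symbols include the essential supremum over $(0,T)$.

Let $\varsigma=\sqrt{\mu\kappa}$. Choose a smooth $\chi(x)\in[0,1]$ that vanishes at $0$ and $\ell$, with
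\[
\|1-\chi\|_{L^1}\le C\varsigma,\qquad\|\chi'\|_{L^1}\le C,\qquad\sup|\chi'|+\|\chi''\|_{L^1}\le C/\varsigma .
\]

\begin{lemma}\label{L5}
The corrector $\Xi=\kappa\chi N^\circ(z_\mu,x,y,t)$ satisfies
\[
[\Xi]+\sup|\nabla_y\Xi|\le C\kappa,\qquad\int_0^T\big|(\partial_t\Xi-\mu\partial_x^2\Xi)(t)\big|_1\,dt\le C(\kappa+\varsigma).
\]
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{L4}. With $\mathsf n=\kappa\chi N^\circ$, the equation for $z_\mu$ gives
\[
\partial_t\Xi-\mu\partial_x^2\Xi=\mathsf n_t-\mathsf n_s\big(\av a\,\partial_xz_\mu+H\big)-\mu\big(\mathsf n_{ss}(\partial_xz_\mu)^2+2\mathsf n_{sx}\partial_xz_\mu+\mathsf n_{xx}\big).
\]
By \eqref{en} and Lemma \ref{L4}, the integral is at most $C\kappa+C\kappa\mu/\varsigma$.
\end{proof}

\subsection{Higher-order approximations}\label{S43}
Here $\mu=\kappa=\eps$ and there is no shear. We truncate $f,\varphi,N$ by $\pi_{M+1}$, so that all their derivatives are bounded. The estimates below show that the truncation is inactive for small $\eps$.

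A shock layer has width of order $\eps$, so displacing it by $\eps$ causes an error of order one. We therefore keep the viscosity and the wall correction inside the nonlinear one-dimensional problem, instead of expanding around $w$. Put
\[
\mathcal R(W,U)=f(W+U)-f(W)-f_s(W)U=U^2\int_0^1(1-\theta)f_{ss}(W+\theta U)\,d\theta .
\]
Given $U$ with $\av U=0$, let $W(x,t)$ solve
\begin{equation}\label{W}
\partial_tW+\partial_x\big(f(W)+\av{\mathcal R(W,U)}\big)+\widehat{\varphi(W+U)}=\eps\,\partial_x^2W
\end{equation}
with the data $q_0,q_\ell,u^0$. With $\mathfrak A=W+U$, let $U'$ solve the linear problem
\begin{equation}\label{U}
\left\{\begin{aligned}
&\partial_tU'+\partial_x\big(f_s(W)U'\big)-\eps\partial_x^2U'-\eps^{-1}\Delta_yU'\\
&\hspace{25mm}=-\partial_xP\mathcal R(W,U)-\dv_y(\mathfrak AV)+\widehat{\varphi(\mathfrak A)},\\
&-\eps^{-1}\partial_\nu U'+\mathfrak A\,V\cdot\nu=\varphi(\mathfrak A)\ \text{ on }\I\times\partial\varpi,\qquad U'|_{x=0,\ell}=0,\quad U'|_{t=0}=0 .
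\end{aligned}\right.
\end{equation}
Then $\av{U'}=0$. The coefficient $f_s(W)$ does not depend on $y$. Expansion in the Neumann eigenfunctions of $\varpi$ therefore splits \eqref{U} into uncoupled linear problems on $\I$.

Start from $U_0=0$. Let $W_n$ solve \eqref{W} with $U=U_n$, let $U_{n+1}$ be the corresponding $U'$, and set
\[
\mathfrak A_n=W_n+U_n .
\]
Note that $W_0$ is the solution of \eqref{wmu} with $\mu=\eps$.

Replacing $U$ in \eqref{W} by its formal leading term $\eps N(W)$ gives the closed equation
\begin{equation}\label{sharp}
\partial_tW^\sharp+\partial_x\big(f(W^\sharp)\big)+\widehat\varphi(W^\sharp)+\eps\varphi_1(W^\sharp)=\eps\,\partial_x^2W^\sharp,\qquad\varphi_1=\widehat{\varphi_sN},
\end{equation}
again with the data $q_0,q_\ell,u^0$.

\section{Justification}\label{S5}

\subsection{Convergence to the entropy solution}

\begin{theorem}\label{T1}
Assume {\bf A1}--{\bf A3}, and let $w$ be the entropy solution of \eqref{lim}. For all $\mu,\kappa\in(0,1]$,
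\begin{equation}\label{r1}
\sup_{t\in[0,T]}\|u-w\|_1\le C(\sqrt\mu+\sqrt\kappa).
\end{equation}
If there is no shear, then
\begin{equation}\label{r2}
\sup_{t\in[0,T]}\|u-w\|_1\le C(\sqrt\mu+\kappa).
\end{equation}
Both bounds are sharp. For small $\mu$ and $\kappa$, there are fixed data for which the error is at least $c(\sqrt\mu+\sqrt\kappa)$. Without shear, there are fixed data with error at least $c\sqrt\mu$, and fixed data with error at least $c\kappa$.
\end{theorem}

\begin{proof}
{\bf 1.} Let $z^\circ$ solve \eqref{Pz} with $a$ replaced by $\av a$ and the other coefficients unchanged. Lemma \ref{L4} gives $\mathcal E\le C\kappa$ for the pair $z,z^\circ$. Lemma \ref{L3} with $\delta=\sqrt\kappa$ and $h=0$ yields
\[
\sup_t\|z-z^\circ\|_1\le C\sqrt\kappa .
\]
Without shear, $z^\circ=z$.

\smallskip
{\bf 2.} The function $Y=z_\mu+\Xi$ vanishes at $x=0,\ell$. In the problem for $z^\circ$ it leaves the residuals
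\begin{align*}
r={}&\partial_t\Xi-\mu\partial_x^2\Xi+\big(\av a(Y)-\av a(z_\mu)\big)\partial_xz_\mu+\av a(Y)\,\partial_x\Xi+V\cdot\nabla_y\Xi\\
&+G(Y)-G(z_\mu)+(1-\chi)(G-H)(z_\mu),\\
r_\Gamma={}&\Phi(Y)-\Phi(z_\mu)+(1-\chi)\Phi(z_\mu).
\end{align*}
By Lemmas \ref{L4} and \ref{L5}, their space-time $L^1$ norms are at most $C(\kappa+\varsigma)$. Since $|\Xi|\le C\kappa$, Lemma \ref{L2} gives
\[
\sup_t\|z^\circ-z_\mu\|_1\le C(\kappa+\sqrt{\mu\kappa}).
\]

\smallskip
{\bf 3.} For $\tilde\mu<\mu$, apply Lemma \ref{L3} to $z_\mu$ and $z_{\tilde\mu}$ with $\delta=\sqrt\mu$. It gives $\sup_t\|w_\mu-w_{\tilde\mu}\|_1\le C\sqrt\mu$. Letting $\tilde\mu\to0$ and adding the three estimates proves \eqref{r1} and \eqref{r2}.

\smallskip
{\bf 4.} For the lower bounds, let $E=\sup_t\|u-w\|_1$. Take $f=v_1(y)s$ with any smooth profile $v_1$, let $V,\varphi,q_0,q_\ell$ vanish, and let $u^0=\mathbf 1_{(\ell/3,2\ell/3)}$. Put $\bar v=\av{v_1}$, and fix $t_*\in(0,T]$ with $|\bar v|t_*\le\ell/6$. Then $w=u^0(x-\bar vt)$ for $t\le t_*$.

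Let $B$ be the Taylor--Aris corrector: $-\Delta B=v_1-\bar v$, $\partial_\nu B=0$ and $\av B=0$. Put
\[
D=\av{(v_1-\bar v)B}=\av{|\nabla B|^2},\qquad\delta=\sqrt{\mu+\kappa D},
\]
and assume $\delta<\ell/6$. Take $\psi=\psi_0(\cdot/\delta)$, where $\psi_0\in C_c^\infty(-1,1)$ and $\psi_0'(0)=-1$. We use the test function
\[
\Psi=\psi(\xi)+\kappa B(y)\psi'(\xi),\qquad\xi=x-\ell/3-\bar vt .
\]
A direct calculation gives
\[
F:=\Psi_t+v_1\Psi_x+\mu\Psi_{xx}+\kappa^{-1}\Delta_y\Psi=\big(\mu+\kappa(v_1-\bar v)B\big)\psi''+\mu\kappa B\psi''' .
\]
Both $\Psi$ and $F$ are bounded uniformly in $\mu$ and $\kappa$; note that $B=0$ if $D=0$. The equation gives
\[
\int_\Omega u\Psi\,\Big|_{t=0}^{t=t_*}=\int_0^{t_*}\!\!\int_\Omega uF .
\]
If $u$ is replaced by $w$, the left side becomes $0$ and the right side becomes $-|\varpi|t_*\delta^2\psi'(0)=|\varpi|t_*\delta$. Hence $E\ge c\sqrt{\mu+\kappa D}$. We have $D>0$ for every nonconstant profile, and a constant profile gives $E\ge c\sqrt\mu$.

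\smallskip
{\bf 5.} Finally, let $\varphi=-1$ and let all other data vanish. Test with $\psi(x)B(y)$, where now $\psi\in C_c^\infty(\I)$, $\int\psi=1$, and $B$ is smooth with $\av B=0$ and $B=1$ near $\partial\varpi$. This gives
\[
T|\partial\varpi|=\int_\Omega u\psi B\,\Big|_{t=0}^{t=T}-\int_0^T\!\!\int_\Omega u\big(\mu\psi''B+\kappa^{-1}\psi\Delta B\big).
\]
The right side does not change if we subtract from $u$ a function independent of $y$. So it is at most $C\kappa^{-1}E$, and $E\ge c\kappa$.
\end{proof}

\subsection{Uniform pointwise and energy estimates}

We return to the setting of Section \ref{S43}. Let $X=L^\infty(0,T;W^{1,1}(\I;\mathbb Y))$, with the norm
\[
\|e\|_*=|e|_1+\eps[e].
\]
The product and chain rules give
\begin{equation}\label{alg}
[e_1e_2]\le C[e_1][e_2],\qquad\|e_1e_2\|_*\le C[e_1]\|e_2\|_*,\qquad[F(e)]\le C(1+[e]),
\end{equation}
for every smooth $F(s,x,y,t)$ that is bounded together with its first derivatives.

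For a vector field $\hh$ and a function $k$ on $\overline\varpi$, define the functional
\[
\mathcal B(\hh,k):\ \psi\mapsto\int_\varpi\hh\cdot\nabla_yP\psi\,dy-\int_{\partial\varpi}k\,P\psi\,d\sigma .
\]
By \eqref{heat} and the trace theorem,
\begin{equation}\label{TB}
\|\mathsf T_\tau\mathcal B(\hh,k)\|_{\mathbb Y}\le C\gamma(\tau)\big(\|\hh\|_{\mathbb Y}+\|k\|_{\mathbb Y}\big).
\end{equation}
For a coefficient $b(x,t)$, put
\[
\mathcal L_b=\partial_t+\partial_x(b\,\cdot)-\eps\partial_x^2-\eps^{-1}\Delta_y,
\]
with the weak Neumann Laplacian in $y$ and zero values at $x=0,\ell$. Problem \eqref{U} then reads
\[
\mathcal L_{f_s(W)}U'=-\partial_xP\mathcal R+\mathcal B(\mathfrak AV,\varphi(\mathfrak A)).
\]

For bounded $b$, the evolution operator of $\partial_t+\partial_x(b\,\cdot)-\eps\partial_x^2$ on $\I$ is positive and is an $L^1$ contraction. It is thus a contraction for $|\cdot|_1$ as well. The evolution operator of $\mathcal L_b$ is its tensor product with $\mathsf T_{(t-t')/\eps}$. Consequently, if $\mathcal L_be=Pr+\mathcal B(\hh,k)$ and $\av{e(0)}=0$, then
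\begin{equation}\label{duh}
|e(t)|_1\le Ce^{-ct/\eps}|e(0)|_1+C\int_0^t\gamma\Big(\frac{t-t'}\eps\Big)\big(|r(t')|_1+|\hh(t')|_1+|k(t')|_1\big)\,dt' ,
\end{equation}
with $C$ independent of $b$.

The method of images shows that the Dirichlet heat semigroup of $\I$ satisfies
\begin{equation}\label{dir}
[e^{t\partial_x^2}e]\le C[e],\qquad[e^{t\partial_x^2}e]\le Ct^{-1/2}|e|_1 .
\end{equation}
For fixed $\eps$ and $U\in X$, the weak solutions of \eqref{W} and \eqref{U} belong to $X$. For $W$ this follows from Duhamel's formula, \eqref{dir} and the singular Gronwall lemma. For $U'$ it follows by Picard iteration in $X$, using \eqref{TB} and \eqref{dir}.

\begin{lemma}\label{L6}
Let $e\in X$ have zero initial data.
\begin{enumerate}
\item If $\mathcal L_0e=r+\mathcal B(\hh,k)$ and $|r|_1\le A[e]+A'$, then
\[
[e]\le C_A\big(\eps^{-1}|e|_1+A'+\eps[\hh]+\eps[k]\big).
\]
\item If $\mathcal L_be=Pr+\mathcal B(\hh,k)$ and $[b]\le A$, then
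\begin{align}
|e|_1&\le C\eps\big(|r|_1+|\hh|_1+|k|_1\big),\label{l1}\\
\|e\|_*&\le C_A\,\eps\big(|r|_1+\|\hh\|_*+\|k\|_*\big),\label{l2}\\
[e]&\le C_A\big(|r|_1+\eps[\hh]+\eps[k]\big).\label{l3}
\end{align}
\end{enumerate}
The constant in \eqref{l1} does not depend on $A$.
\end{lemma}

\begin{proof}
Let $0<\tau_0\le1$, and apply Duhamel's formula for $\mathcal L_0$ on $(\max(0,t-\tau_0\eps),t)$. By \eqref{TB} and \eqref{dir},
\[
[e]\le C\tau_0^{-1/2}\eps^{-1}|e|_1+C\tau_0^{1/2}(A[e]+A')+C\eps([\hh]+[k]).
\]
Choosing $\tau_0$ small proves (1).

Estimate \eqref{l1} follows from \eqref{duh}. Moving $\partial_x(be)$ to the right side and using (1) then gives \eqref{l2}.

For \eqref{l3}, let $e^*$ solve $\mathcal L_0e^*=\mathcal B(\hh,k)$ with zero data. By \eqref{TB} and the first bound in \eqref{dir}, $[e^*]\le C\eps([\hh]+[k])$. Now apply \eqref{l2} to $\mathcal L_b(e-e^*)=P(r-\partial_x(be^*))$.
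\end{proof}

Write $\nabla^\eps=(\partial_x,\eps^{-1}\nabla_y)$ for the gradient in the physical variables.

\begin{theorem}\label{T2}
Assume {\bf A1}--{\bf A3}, $\mu=\kappa=\eps$, and no shear. There are $\eps_0,C>0$ such that for all $\eps\in(0,\eps_0)$ and $n\ge1$,
\begin{align}
\|u-\mathfrak A_n\|_{L^\infty(\Omega\times(0,T))}&\le C^n\eps^n,\label{sup}\\
\|\nabla^\eps(u-\mathfrak A_n)\|_{L^2(\Omega\times(0,T))}&\le C^n\eps^{n-1/2},\label{ener}\\
\sup_t\|u-\mathfrak A_n\|_1&\le C^n\eps^{n+1}.\label{L1n}
\end{align}
\end{theorem}

\begin{proof}
We show that $U\mapsto U'$ is a contraction of the closed set
\[
\mathcal K=\{U\in X:\ \av U=0,\ |U|_1\le M_1\eps,\ [U]\le M_2\eps\}.
\]
We choose $M_1$ first, then $M_2\ge1$, and then $\eps_0\le M_2^{-2}$. In particular $[U]^2\le\eps$ on $\mathcal K$.

\smallskip
{\bf 1.} Let $U,\tilde U\in\mathcal K$, and let $W,\tilde W$ be the solutions of \eqref{W}. Put $d=U-\tilde U$ and $e=W-\tilde W$. Then
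\begin{equation}\label{e}
\partial_te+\partial_x(b_1e)+b_2e-\eps\partial_x^2e=\rho,
\end{equation}
where
\begin{gather*}
b_1=\int_0^1\av{f_s(\tilde W+\theta e+U)}\,d\theta,\qquad|b_2|\le C,\\
\rho=-\partial_x\av{\mathcal R(\tilde W,U)-\mathcal R(\tilde W,\tilde U)}-\widehat{\varphi(\tilde W+U)}+\widehat{\varphi(\tilde W+\tilde U)}.
\end{gather*}
The $L^1$ contraction property and Gronwall's lemma give
\begin{equation}\label{eL1}
|e|_1\le C\int_0^T|\rho(t)|_1\,dt .
\end{equation}

\smallskip
{\bf 2.} We prove that $\mathcal K$ is invariant. In this step, $C$ is independent of $M_1$ and $M_2$. Take $\tilde U=0$, so that $\tilde W=W_0$. Lemma \ref{L4} gives $[W_0]\le C$. Hence
\[
|e|_1\le C|\rho|_1\le C([U]^2+|U|_1)\le C(1+M_1)\eps .
\]
Directly from \eqref{W} and \eqref{alg}, $|\mathcal L_0e|_1\le C[e]+C$. Lemma \ref{L6}(1) therefore gives
\[
[W]\le A:=C(1+M_1),\qquad\text{and so}\qquad[\mathcal R(W,U)]\le C(1+A)\eps .
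\]
If $\eps$ is small in terms of $M_1$, then $[\mathcal R]\le1$ and $|\mathfrak A|_1\le C$. Estimate \eqref{l1} now gives $|U'|_1\le C_1\eps$, with $C_1$ independent of $M_1$ and $M_2$. Set $M_1=C_1$, which fixes $A$. Estimate \eqref{l3} gives $[U']\le C_2\eps$, with $C_2$ depending only on $A$ and the data. Set $M_2=\max(1,C_2)$.

\smallskip
{\bf 3.} We prove the contraction property. The partial derivatives of $\mathcal R$ are
\[
\mathcal R_U=U\int_0^1f_{ss}(W+\theta U)\,d\theta,\qquad
\mathcal R_W=U^2\int_0^1(1-\theta)f_{sss}(W+\theta U)\,d\theta .
\]
By \eqref{alg} and the mean value formula,
\[
[\mathcal R(W,U)-\mathcal R(\tilde W,\tilde U)]\le C\eps[d]+C\eps^2[e].
\]
In the same way, $|\rho|_1\le C\eps[d]+C|d|_1\le C\|d\|_*$. Since $[b_1]\le C$, estimate \eqref{eL1} and Lemma \ref{L6}(1) applied to \eqref{e} yield
\begin{equation}\label{ed}
\|e\|_*\le C\|d\|_* .
\end{equation}
Next, $d'=U'-\tilde U'$ satisfies
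\begin{multline}\label{d}
\mathcal L_{f_s(W)}d'=-\partial_xP\Big(\big(f_s(W)-f_s(\tilde W)\big)\tilde U'+\mathcal R(W,U)-\mathcal R(\tilde W,\tilde U)\Big)\\
+\mathcal B\big((e+d)V,\ \varphi(W+U)-\varphi(\tilde W+\tilde U)\big).
\end{multline}
The first term on the right has $|\cdot|_1$ norm at most $C\eps([e]+[d])$. The arguments of $\mathcal B$ have $\|\cdot\|_*$ norm at most $C(\|e\|_*+\|d\|_*)$. By \eqref{l2} and \eqref{ed},
\[
\|d'\|_*\le C\eps\|d\|_* .
\]

\smallskip
{\bf 4.} For small $\eps$ there is thus a fixed point $U_\infty\in\mathcal K$, with a corresponding $W_\infty$. Adding \eqref{W} and \eqref{U} shows that $W_\infty+U_\infty$ solves the truncated problem \eqref{P}. By uniqueness, $W_\infty=\av u$ and $U_\infty=Pu$. Put $e_n=\av u-W_n$ and $d_n=Pu-U_n$. Since $\|d_0\|_*\le C\eps$, step 3 gives
\begin{equation}\label{geo}
\|e_n\|_*+\|d_n\|_*\le(C\eps)^{n+1}\qquad(n\ge0).
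\end{equation}
This implies \eqref{sup} and \eqref{L1n}.

\smallskip
{\bf 5.} Let $\sigma_n(x,t)=|e_n|+\|d_n\|_{\mathbb Y}$. Interpolating between $L^1$ and $L^\infty$ in \eqref{geo}, we get
\[
\int_0^T\!\!\int_\I\sigma_n^2\le C^{n+1}\eps^{2n+1}.
\]
By \eqref{W}, we have $\mathcal L_0e_n=\partial_xF_1+F_2$ with $|F_1|+|F_2|\le C\sigma_n$. By \eqref{d}, we have $\mathcal L_0d_n=\partial_xF_3+\mathcal B(\hh,k)$ with
\[
|F_3|\le C(\sigma_n+\eps\sigma_{n-1}),\qquad|\hh|+|k|\le C\sigma_{n-1}.
\]
Test these equations with $e_n$ and $d_n$, respectively. The Young, Poincar\'e and trace inequalities give
\[
\eps\int_0^T\big(\|\nabla^\eps e_n\|_2^2+\|\nabla^\eps d_n\|_2^2\big)\,dt\le C\int_0^T\!\!\int_\I\big(\eps^{-1}\sigma_n^2+\eps\sigma_{n-1}^2\big)\le C^{n+2}\eps^{2n}.
\]
This is \eqref{ener}.
\end{proof}

\begin{corollary}\label{C1}
Under the assumptions of Theorem \ref{T2}, the solution of \eqref{sharp} satisfies
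\[
\|u-W^\sharp\|_{L^\infty(\Omega\times(0,T))}\le C\eps,\qquad\sup_t\|\av u-W^\sharp\|_{L^1(\I)}\le C\eps^2 .
\]
\end{corollary}

\begin{proof}
Let $b=f_s(W_0)$ and $\Xi=\eps\chi N(W_0)$; here $\varsigma=\eps$. By \eqref{cell} and \eqref{U},
\[
\mathcal L_b(U_1-\Xi)=-\big(\partial_t\Xi-\eps\partial_x^2\Xi+\partial_x(b\,\Xi)\big)+(1-\chi)\,\mathcal B\big(W_0V,\varphi(W_0)\big).
\]
Integrating \eqref{duh} in time and using Lemma \ref{L5}, we get $\int_0^T|(U_1-\Xi)(t)|_1\,dt\le C\eps^2$. Together with \eqref{geo} for $n=0,1$ and $\|1-\chi\|_{L^1}\le C\eps$, this gives
\[
\int_0^T\big|\big(Pu-\eps N(\av u)\big)(t)\big|_1\,dt\le C\eps^2 .
\]

The mean $\av u$ solves \eqref{W} with $U=Pu$, and we know that $[Pu]\le C\eps$ and $[\av u]\le C$. By Taylor's formula, $\av u$ solves \eqref{sharp} with a residual $\rho$ such that $|\rho|_1\le C\eps$ and $\int_0^T|\rho(t)|_1\,dt\le C\eps^2$. As in \eqref{eL1}, the difference $e=\av u-W^\sharp$ satisfies $|e|_1\le C\eps^2$.

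We now use Lemma \ref{L6}(1) twice. The bound $|\mathcal L_0e|_1\le C[e]+C$ gives $[W^\sharp]\le C$. This improves the bound to $|\mathcal L_0e|_1\le C[e]+C\eps$, so $[e]\le C\eps$. Since $|Pu|\le C\eps$, the proof is complete.
\end{proof}

Step 5 of the proof of Theorem \ref{T1} shows that, in general, no function of $(x,t)$ alone approximates $u$ to better than order $\eps$.

\section{Higher P\'eclet numbers and concluding remarks}\label{S6}

{\bf 1.} Let $u_\eps$ solve \eqref{P} with $\mu=\eps^\beta$ and $\kappa=\eps^{2-\beta}$, where $0<\eps\le1$. This is the isotropic problem \eqref{i1}.

\begin{theorem}\label{T3}
Assume {\bf A1}--{\bf A3}.
\begin{enumerate}
\item If $0<\beta<2$, then
\[
\sup_t\|u_\eps-w\|_1\le C\eps^{\min(\beta/2,\,1-\beta/2)}.
\]
Without shear, the exponent improves to $\min(\beta/2,\,2-\beta)$. Both exponents are optimal for every such $\beta$.
\item If $\beta=2$, there is a function $u_*$ with $\sup_t\|u_\eps-u_*\|_1\le C\eps$. In general, $u_*$ depends on $y$.
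\item There are smooth data such that, for every $\beta>2$ and $t>0$, we have $\|u_\eps(t)\|_1\to\infty$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{T1}. If $\beta=2$, then $\kappa=1$. Lemma \ref{L3} with $a=\tilde a$ and $\delta=\eps$ gives $\sup_t\|u_\eps-u_{\tilde\eps}\|_1\le C\eps$ for $\tilde\eps<\eps$. This proves the convergence in (2).

For the remaining claims, let $\varpi$ be the unit disc, $\varphi=-s$ and $u^0=\sin(\pi x/\ell)$, and let the other data vanish. For any $\kappa>0$, the solution is
\[
u_\eps=e^{-\mu\pi^2t/\ell^2}\sin(\pi x/\ell)\,Y(y,t),
\]
where
\[
\partial_tY=\kappa^{-1}\Delta Y,\qquad\partial_\nu Y=\kappa Y,\qquad Y|_{t=0}=1 .
\]
If $\beta=2$, then $Y$ does not depend on $\eps$. It is not constant in $y$ for $t>0$, since $\partial_\nu Y>0$.

If $\beta>2$, then $\kappa\to\infty$. Let $I_0,I_1$ be the modified Bessel functions, choose $k>0$ with $kI_1(k)=\kappa I_0(k)$, and put $\lambda=k^2/\kappa$. Since $I_1<I_0$, we have $k>\kappa$, and so $\lambda>\kappa$. The comparison principle gives $Y\ge e^{\lambda t}I_0(k|y|)/I_0(k)$. Hence $\av Y\ge2e^{\lambda t}/\lambda\to\infty$.
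\end{proof}

{\bf 2.} Theorem \ref{T1} also applies to the anisotropic operator $\eps^\beta\partial_{x_1}^2+\eps(\partial_{x_2}^2+\partial_{x_3}^2)$ considered in \cite[Section 6]{MR}. For this operator $\mu=\eps^\beta$ and $\kappa=\eps$. Without shear, the error is $\mathcal O(\eps^{\beta/2}+\eps)$ for every $\beta>0$, with a longitudinal velocity of order one rather than $\eps^{(\beta-1)/2}$.

\smallskip
{\bf 3.} We note the limits of these results. The pointwise estimates are proved only for the scaling of \cite{MR} and without shear. The approximations $\mathfrak A_n$ involve $\eps$-dependent parabolic problems on $\I$, so they are less explicit than the expansion of \cite{MR} on $[0,T_1]$. Optimality refers to the class {\bf A1}--{\bf A3}: while the limit is smooth, the rate can be better, as \cite{MR} shows. Junctions of thin cylinders are not treated here.

\end{document}
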